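\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\alph*})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
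\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pair}{Pair}

\begin{document}

\title[Strict string 2-groups from quasi-periodic paths]{Strict string 2-group models from quasi-periodic paths and the limits of loop rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact, simple and 1-connected Lie group. Murray--Roberts--Wockel made the groupoid $S(QG)$ of quasi-periodic paths into a coherent model for the string 2-group, and showed that no strict model has the group $\wh{LG}$ as its source fibre. We prove that $S(QG)$ nevertheless carries a \emph{strict} Lie 2-group structure, whose product is pointwise on any prescribed proper arc of the circle. We then show that the circle action which motivated their model does not exist: whenever the objects of a model fibre over $G$ with fibre $LG$, rotation of loops extends neither to an action of the circle nor to an action of a non-trivial finite subgroup. As a replacement we construct a strict model, from a gauge group over $G\times S^1$, on which the universal cover of $\Diff^+(S^1)$ acts by automorphisms. Finally, we prove that $\dim G+1$ is the least dimension of a closed manifold whose gauge groups give a strict model.
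\end{abstract}

\maketitle

\section*{Introduction}

The string group of a compact, simple and 1-connected Lie group $G$ is its 3-connected cover. Since it is not a finite-dimensional Lie group, geometers work with models for it, usually Lie 2-groups. There are the strict model of Baez--Crans--Stevenson--Schreiber \cite{BCSS} and its simplification by Ludewig--Waldorf \cite{LW}, both made from based loops; the finite-dimensional stacky model of Schommer-Pries \cite{SP}; the gauge group model of Nikolaus--Sachse--Wockel \cite{NSW}, which builds on Stolz \cite{Stolz}; and the model by symmetries of a gerbe due to Bunk--M\"uller--Szabo \cite{BMS}.

None of these is designed to reflect the rotation of loops, which is basic to Witten's equivariant index on loop space \cite{Witten}. For this reason Murray--Roberts--Wockel \cite{MRW} looked for a model made from the free loop group $LG$. They considered the principal $LG$-bundle $QG\to G$ of quasi-periodic paths and the action groupoid $S(QG)$ of the central extension $\wh{LG}$ on it. They proved that $S(QG)$ is a \emph{coherent} model, and that the group $\wh{LG}$ is not the source fibre of any strict model. We know of no later improvement of either result. Here we strengthen both, and we determine what happens to the circle action.

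Our first result (Theorem~\ref{thm:strict}) replaces `coherent' by `strict'. The Lie groupoid $S(QG)$, with its objects, arrows and smooth structure unchanged, is a strict Lie 2-group and a model for the string group. In particular $QG$ is a Lie group extension of $G$. This is consistent with \cite{MRW}, because the group law induced on the fibre $LG$ is not the pointwise one. It can be made pointwise on any proper closed arc of the circle, and the obstruction of \cite{MRW} shows that this is optimal.

One would most like to have such a structure equivariant under rotation. We prove that this is impossible, even for coherent models. If the objects of a gerbe of level $k$ fibre over $G$ with fibre $LG$, then the rotation by $1/n$ extends to a symmetry of order $n$ only when $n$ divides $k$, and the circle action extends only when $k=0$ (Theorem~\ref{thm:circle}). The string group has level $\pm1$. The real line does act on $QG$, by translation. However, on a principal $LG$-bundle of non-zero level, no fibre-preserving flow of this kind commutes with a multiplication (Theorem~\ref{thm:flow}).

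The remedy is to replace the single group $LG$ by the gauge group of $QG\to G$. This gives a strict model on which the universal cover of $\Diff^+(S^1)$ acts by automorphisms, with the deck transformations acting by inner ones (Theorem~\ref{thm:gauge}). The construction is that of \cite{Stolz,NSW}, applied to $QG$ in place of a projective unitary bundle; what this choice adds is the symmetry. The group involved is also the gauge group of a $G$-bundle over $G\times S^1$, and no smaller base will do. Indeed, gauge algebras with compact semisimple fibres over closed $d$-manifolds occur in strict models if and only if $d\geq\dim G+1$ (Theorem~\ref{thm:dim}). The obstruction of \cite{MRW} covers the case of trivial bundles, and in particular the loop group.

Section~\ref{sec:prelim} contains two preparatory lemmas and Section~\ref{sec:strict} the strict structure on $S(QG)$. Section~\ref{sec:rotation} treats the obstructions to rotation. The gauge group model is built in Section~\ref{sec:gauge}, and the dimension bound is proved in Section~\ref{sec:dim}. We close with comments on the scope of the results.

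\section*{Notation and Conventions}

Manifolds and Lie groups are modelled on locally convex spaces \cite{Neeb06}, and extensions of Lie groups are smooth principal bundles. Smoothness of maps into mapping spaces and section spaces is checked with the exponential law. Numbered references to \cite{MRW} follow the arXiv version.

Throughout, $G$ is compact, simple and 1-connected with Lie algebra $\fg$. Thus $\pi_2(G)=0$, $\pi_3(G)\cong H_3(G,\Z)\cong\Z$ and $\pi_4(G)$ is finite. We put $S^1=\R/\Z$, $LG=C^\infty(S^1,G)$ and $(R_s\eta)(t)=\eta(t-s)$. An element $\wh\eta$ of the universal central extension $\wh{LG}$ lies over $\eta\in LG$. The \emph{degree} of a map $S^2\times S^1\to G$ is the image of the fundamental class in $H_3(G,\Z)=\Z$, and the degree of a map $S^2\to LG$ is that of its adjoint. Up to a fixed sign, the latter is the Chern number of the pullback of $\wh{LG}$ \cite[Chapter 4]{PS}.

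The manifold $QG$ consists of the smooth $\gamma\colon\R\to G$ with $\gamma(t+1)=\Theta(\gamma)\gamma(t)$ for a constant $\Theta(\gamma)\in G$. The map $\Theta\colon QG\to G$ is a principal $LG$-bundle for pointwise right multiplication \cite[Proposition 1.3]{MRW}. Its local trivialisations show that a map $Z\to QG$ is smooth precisely when its adjoint $Z\times\R\to G$ is. For a principal $LG$-bundle $P\to G$, the groupoid $S(P)$ has objects $P$ and arrows $(y,\wh\eta)\colon y\to y\eta$, composed by multiplying in $\wh{LG}$.

A \emph{crossed module over $G$} is a smooth crossed module $\tau\colon K\to H$, with right action $\kappa\mapsto\kappa^h$, that is given by extensions of Lie groups
\[
 U(1)\to K\xrightarrow{\ \tau\ }N,\qquad N\to H\xrightarrow{\ p\ }G .
\]
Its strict Lie 2-group has objects $H$, arrows $(h,\kappa)\colon h\to h\tau(\kappa)$ and product $(h,\kappa)(h',\kappa')=(hh',\kappa^{h'}\kappa')$. This groupoid and the groupoids $S(P)$ are bundle gerbes over $G$. The \emph{level} of a bundle gerbe over $G$ is its Dixmier--Douady class in $H^3(G,\Z)\cong\Z$, which will matter only up to sign. As in \cite[Definition 2.3]{MRW}, a strict or coherent Lie 2-group extending $G$ by $U(1)$ is a \emph{model} for the string group if its underlying gerbe has level $\pm1$. The gerbe $S(QG)$ has level $\pm1$ \cite[Theorem 3.11]{MRW}.

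\section{Levels and a splitting of the free loop group}\label{sec:prelim}

This section provides two tools. The first is the standard description of the level by transgression. The second extends paths on an arc to loops.

Consider a bundle gerbe over $G$ whose projection $p\colon Y\to G$ from the objects is a Serre fibration. Fix $y_0$ in the fibre $Y_e$. The arrows with source $y_0$ form a $U(1)$-bundle $K\to Y_e$, the \emph{source fibre}. Let $\cB$ be the space of continuous maps $\beta\colon(D^3,S^2,*)\to(Y,Y_e,y_0)$, and write $\partial\beta=\beta|_{S^2}$.

\begin{lemma}\label{lem:level}
We have $\pi_0(\cB)\cong\pi_3(G)$, and each component of $\cB$ has finite fundamental group. If $\beta$ represents a generator, then the level is $\pm$ the Chern number of $(\partial\beta)^*K$.
\end{lemma}

\begin{proof}
The space $\cB$ is the double loop space of the homotopy fibre of $Y_e\to Y$. So its components are homotopy equivalent to each other, and $\pi_j(\cB)=\pi_{j+3}(Y,Y_e)\cong\pi_{j+3}(G)$.

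Write $S^3$ as a union of two discs. Map the first to $G$ by $p\circ\beta$ and the second to $e$. These maps lift to $Y$ as $\beta$ and as the constant $y_0$. The pulled back gerbe is therefore glued from trivial gerbes by the bundle $(\partial\beta)^*K$ on the equator, and its class is the Mayer--Vietoris image of the Chern class of that bundle.
\end{proof}

For the rest of this section and the next, $J\subset\R$ is a compact interval containing $0$, of length strictly between $0$ and $1$. We write $C_J$ for the Lie group $C^\infty(J,G)$.

\begin{lemma}\label{lem:section}
There is a smooth map $\wh\sigma\colon C_J\to\wh{LG}$ with $\wh\sigma(e)=1$ whose projection $\sigma\colon C_J\to LG$ satisfies $\sigma(u)|_J=u$.
\end{lemma}

\begin{proof}
By Seeley's theorem \cite{Seeley} there is a continuous linear map $\mathcal E\colon C^\infty(J,\fg)\to C^\infty(\R,\fg)$ with $(\mathcal Ef)|_J=f$. Given $u\in C_J$, let $\wt u\colon\R\to G$ solve
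\[
 \wt u^{-1}\wt u'=\mathcal E(u^{-1}u'),\qquad \wt u(0)=u(0).
\]
Then $\wt u$ extends $u$, and it depends smoothly on $u$ because $G$ is regular. Choose a smooth 1-periodic function $\phi\colon\R\to\R$ with $\phi(t)=t$ on $J$, and put $\sigma(u)=\wt u\circ\phi$. This is a loop extending $u$, and $\sigma(e)=e$.

Give the $U(1)$-bundle $\wh{LG}\to LG$ a left invariant connection. The homotopy $u_s(t)=u(st)$ deforms $C_J$ smoothly onto the constant maps. Parallel transport along it identifies $\sigma^*\wh{LG}$ with the pullback of a $U(1)$-bundle on $G$. That bundle is trivial, as $H^2(G,\Z)=0$. So $\sigma$ has a smooth lift $\wh\sigma$, which we multiply by a constant to get $\wh\sigma(e)=1$.
\end{proof}

\section{A strict Lie 2-group structure on $S(QG)$}\label{sec:strict}

In \cite{MRW} the 2-group structure on $S(QG)$ is transported along an equivalence of groupoids, which is why it is only coherent. We will transport it along an isomorphism.

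Let $Q_{\flat,*}G\subset QG$ consist of the paths with $\gamma(0)=e$ and all derivatives zero at $0$. It is a Lie group under the product $*$ which is pointwise on $[0,1]$, and $\Theta$ is a homomorphism on it. By \cite[Remark 3.4 and Definition 3.5]{MRW}, the restriction of $\wh{LG}$ to $Q_{\flat,*}G\cap LG$ makes it into a crossed module over $G$. Its strict Lie 2-group is the full subgroupoid $\iota\colon S(Q_{\flat,*}G)\to S(QG)$.

\begin{definition}
Put $Q_JG=\{\gamma\in QG\mid\gamma|_J\equiv e\}$, and let $S(Q_JG)$ be the full subgroupoid of $S(QG)$ on these objects. Let $\Pair(C_J)$ be the groupoid with objects $C_J$ and exactly one arrow $(u,u')\colon u\to u'$ for each $u,u'$.
\end{definition}

A path $\gamma\in Q_JG$ lies in $Q_{\flat,*}G$ and is constant, equal to $\Theta(\gamma)$, on $J+1$. So $Q_JG$ is a subgroup of $Q_{\flat,*}G$. In the usual charts of a mapping group, both $Q_JG$ and $Q_JG\cap LG$ are cut out by closed linear conditions. Thus $S(Q_JG)$ is a strict Lie sub-2-group of $S(Q_{\flat,*}G)$. The groupoid $\Pair(C_J)$ is a strict Lie 2-group with group of arrows $C_J\times C_J$.

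\begin{proposition}\label{prop:iso}
There is an isomorphism of Lie groupoids $\Psi\colon S(QG)\to S(Q_JG)\times\Pair(C_J)$. With $u=\gamma|_J$ and $u'=(\gamma\eta)|_J$, it is given by
\[
 \Psi(\gamma)=\big(\gamma\sigma(u)^{-1},u\big),\qquad
 \Psi(\gamma,\wh\eta)=\Big(\big(\gamma\sigma(u)^{-1},\ \wh\sigma(u)\,\wh\eta\,\wh\sigma(u')^{-1}\big),\ (u,u')\Big).
\]
\end{proposition}

\begin{proof}
Both $\gamma\sigma(u)^{-1}$ and $\sigma(u)\eta\sigma(u')^{-1}$ equal $e$ on $J$, and their product is $\gamma\eta\sigma(u')^{-1}$. So $\Psi$ is well defined and preserves sources and targets. In a composite of two arrows the inner factors $\wh\sigma(u')^{-1}\wh\sigma(u')$ cancel, so $\Psi$ is a functor. It is smooth, and it has the smooth inverse
\[
 (\alpha,u)\mapsto\alpha\sigma(u),\qquad
 \big((\alpha,\wh\xi),(u,u')\big)\mapsto\big(\alpha\sigma(u),\ \wh\sigma(u)^{-1}\,\wh\xi\,\wh\sigma(u')\big).\qedhere
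\]
\end{proof}

\begin{theorem}\label{thm:strict}
The Lie groupoid $S(QG)$ has a strict Lie 2-group structure $\odot$ with the following properties.
\begin{enumerate}
\item The map $\Theta\colon(QG,\odot)\to G$ is an extension of Lie groups, and $S(QG)$ is a strict model for the string group of $G$.
\item For all $\gamma,\gamma'\in QG$ and $t\in J$ we have $(\gamma\odot\gamma')(t)=\gamma(t)\gamma'(t)$.
\item On the source fibre $\wh{LG}$ we have $\wh\eta\odot\wh\eta'=\wh\eta\,\wh\eta'$ whenever $\eta|_J\equiv e$.
\item The functor $\iota$ is part of a smooth adjoint equivalence whose other functor $\rho\colon S(QG)\to S(Q_{\flat,*}G)$ is a strict homomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
The target of $\Psi$ is a product of strict Lie 2-groups, and we pull its structure back along $\Psi$. Write $u,u'$ for the restrictions to $J$ of the two factors. On objects and on the source fibre we obtain
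\begin{align*}
 \gamma\odot\gamma'&=\big((\gamma\sigma(u)^{-1})*(\gamma'\sigma(u')^{-1})\big)\,\sigma(uu'),\\
 \wh\eta\odot\wh\eta'&=\wh\eta\,\wh\sigma(u)^{-1}\,\wh\eta'\,\wh\sigma(u')^{-1}\,\wh\sigma(uu').
\end{align*}
These formulas give b) and c).

The map $\Theta$ is unchanged by right multiplication with loops and is a homomorphism for $*$. Hence it is a homomorphism for $\odot$, and it has smooth local sections. The automorphism group of the unit is $U(1)$ with its usual product, by c). The underlying bundle gerbe is still $S(QG)$, of level $\pm1$. This proves a).

For d), let $\rho$ be the first component of $\Psi$, followed by the inclusion into $S(Q_{\flat,*}G)$. It is a strict homomorphism by construction. By the formula for $\Psi$, the arrows $\varepsilon_\gamma=(\rho(\gamma),\wh\sigma(\gamma|_J))\colon\rho(\gamma)\to\gamma$ form a smooth natural isomorphism $\iota\rho\Rightarrow\id$. Its restriction to the full subgroupoid $S(Q_{\flat,*}G)$ is an isomorphism $\rho\iota\Rightarrow\id$, whose inverse we take as the unit. The triangle identities hold because $\rho(\varepsilon_\gamma)$ and $\varepsilon_{\rho(\gamma)}$ are identity arrows.
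\end{proof}

\begin{remark}
Translations of $\R$ act on $S(QG)$ and preserve $\Theta$. So a)--c) can be arranged for any proper closed arc of $S^1$. The arc cannot be the whole circle. Otherwise $QG$ would be an extension of $G$ by the usual group $LG$. Such extensions split \cite[Proposition 1.5]{MRW}, which would make the level zero.
\end{remark}

\section{Rotation-equivariant models from $\wh{LG}$ do not exist}\label{sec:rotation}

The product $\odot$ depends on an arc and so does not commute with rotations. We now show that no other product, strict or coherent, does better. The first obstruction does not involve the product at all. We keep the notation of Lemma~\ref{lem:level}.

\begin{definition}
A bundle gerbe over $G$ is \emph{of loop type} if $Y\to G$ is a Serre fibration and we are given a continuous map $f\colon Y_e\to LG$ with $K\cong f^*\wh{LG}$ as topological $U(1)$-bundles. A continuous map $r\colon Y\to Y$ \emph{lifts} $R_s$ if it preserves $Y_e$, fixes $y_0$ and satisfies $f\circ r=R_s\circ f$ on $Y_e$.
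\end{definition}

Each $S(P)$ is of loop type, with $f(y_0\eta)=\eta$. Note that a lift is not required to preserve the other fibres of $Y$, or to act on arrows.

\begin{theorem}\label{thm:circle}
Consider a bundle gerbe of loop type and level $k$, and let $n\geq1$.
\begin{enumerate}
\item If $R_{1/n}$ has a lift $r$ with $r^n=\id$, then $n$ divides $k$.
\item If there is a continuous map $a\colon S^1\times Y\to Y$ such that $a(s,\cdot)$ lifts $R_{ns}$ for each $s$, then $k=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\beta\in\cB$ let $\delta(\beta)$ be the degree of $f\circ\partial\beta$. This defines a homomorphism $\pi_0(\cB)\cong\Z\to\Z$, which takes a generator to $\pm k$ by Lemma~\ref{lem:level}. We claim that, for each loop $(\beta_t)_{t\in S^1}$ in $\cB$ and each $j\in\Z$, the map
\[
 w_j\colon S^2\times S^1\to G,\qquad w_j(v,t)=f(\beta_t(v))(jt)
\]
has degree $j\,\delta(\beta_0)$. Indeed, $w_j$ is the restriction of $(v,t,s)\mapsto f(\beta_t(v))(s)$ to a curve of class $(1,j)$ in the $(t,s)$-torus. Hence $\deg w_j=\deg w_0+j\,\delta(\beta_0)$. The assignment $(\beta_t)\mapsto\deg w_0$ is a homomorphism from the finite group $\pi_1(\cB,\beta_0)$ to $\Z$. So it vanishes, and the claim follows.

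Let $\beta$ represent a generator. For b), take $\beta_t=a(t,\cdot)\circ\beta$, so that $\delta(\beta_0)=\delta(\beta)=\pm k$. Then $w_n(v,t)=f(\beta(v))(0)$ does not depend on $t$ and has degree zero. Thus $nk=0$.

For a) we may assume $k\neq0$, so that $\delta$ is injective on $\pi_0(\cB)$. Rotation preserves degrees, so $\beta$ and $r\circ\beta$ are joined by a path $\beta_t$, $0\leq t\leq1/n$. Extend it by $\beta_{t+1/n}=r\circ\beta_t$. Since $r^n=\id$, this is a loop of period $1$. Moreover
\[
 w_1(v,t+\tfrac1n)=\big(R_{1/n}f(\beta_t(v))\big)(t+\tfrac1n)=w_1(v,t).
\]
So $w_1$ factors through an $n$-fold covering, and $n$ divides $\deg w_1=\pm k$.
\end{proof}

\begin{corollary}
Take a strict or coherent model for the string group whose objects fibre over $G$ and whose source fibre is the $U(1)$-bundle $\wh{LG}\to LG$, with $y_0=e$. Then the rotation of $LG$ extends to no continuous action on the objects of $S^1$, of a finite cover of $S^1$, or of a non-trivial finite subgroup of $S^1$. Nor does it extend to a weak circle action given by a smooth functor. In particular this holds for $S(QG)$.
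\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:circle} with $k=\pm1$. For a weak action, apply b) to the effect of the action functor on objects.
\end{proof}

\begin{remark}
The divisibility condition is sharp. For $k\geq1$ let $P_k=QG\times_{LG}LG$ be associated to $QG$ by the homomorphism $\eta\mapsto\eta(k\,\cdot)$. This multiplies degrees by $k$, so $S(P_k)$ has level $\pm k$. If $n$ divides $k$, then $[\gamma,\eta]\mapsto[\gamma,R_{1/n}\eta]$ is a lift of $R_{1/n}$ of order $n$. For genuine circle actions on principal bundles, part b) is closely related to the equivariant caloron correspondence of Murray--Vozzo \cite{MV}.
\end{remark}

On $QG$ the rotations do lift to the flow $T_s\gamma=\gamma(\cdot-s)$, for which $T_1\gamma=\Theta(\gamma)^{-1}\gamma$. Now it is the product that fails to be equivariant.

\begin{theorem}\label{thm:flow}
Let $P\to G$ be a principal $LG$-bundle with a continuous fibre-preserving flow $T_s$ such that $T_s(y\eta)=T_s(y)\,R_s\eta$. Suppose that a continuous map $m\colon P\times P\to P$ covers the multiplication of $G$ and satisfies $m(T_1y,T_1y')=T_1m(y,y')$. Then $S(P)$ has level zero. In particular, no coherent 2-group structure on $S(QG)$ over $G$ has a product that commutes with translations.
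\end{theorem}

\begin{proof}
Write $T_sy=y\,c_s(y)$ with $c_s(y)\in LG$, and put $h=c_1$. Then $h(y\eta)=\eta^{-1}h(y)\eta$ and $T_1^ny=y\,h(y)^n$. Since $T_s$ commutes with $T_1$, we have
\[
 R_sh(y)=h(T_sy)=c_s(y)^{-1}h(y)c_s(y).
\]
So all values of the loop $h(y)$ lie in one conjugacy class, which depends only on the image $g\in G$ of $y$. Write it as the class of $\exp\xi(g)$, where $\xi$ is a continuous map from $G$ to the fundamental alcove. We identify the Cartan subalgebra with $\R^l$ in such a way that $\ker\exp=\Z^l$.

We first show that $\xi$ is constant. In a faithful unitary representation, $h(y)$ has constant eigenvalues and smooth spectral projections. Hence, for a sequence of integers $n_j$, we have $T_1^{n_j}y\to y$ if and only if $n_j\xi(g)\to0$ in $(\R/\Z)^l$. By the assumption on $m$, if this holds for $g$ and $g'$ then it holds for $gg'$. So the closed subgroup of $(\R/\Z)^{3l}$ generated by $(\xi(g),\xi(g'),\xi(gg'))$ projects injectively to the first $2l$ coordinates. It is therefore the graph of a continuous homomorphism. Characters of a closed subgroup extend to the torus, and we get
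\begin{equation}\label{eq:linear}
 \xi(gg')=A\,\xi(g)+B\,\xi(g')+b
\end{equation}
for integer matrices $A,B$ and an integer vector $b$, all depending on $(g,g')$.

By Baire's theorem, one triple $(A,B,b)$ works on a neighbourhood of some point $(g_0,g_0')$. Put $\theta(x)=\xi(g_0xg_0')-\xi(g_0g_0')$. Applying \eqref{eq:linear} to $(g_0x,x'g_0')$ gives $\theta(xx')=\theta(x)+\theta(x')$ for $x,x'$ near $e$. As $\fg$ is perfect, this continuous local homomorphism vanishes near $e$. Thus $\xi$ is constant on a non-empty open set $W$. Some power of $W$ is all of $G$, since $G$ is compact and connected. By \eqref{eq:linear} the map $\xi$ then takes only countably many values, and so it is constant.

Let $C$ be the conjugacy class of $\exp(-\xi)$, and let $X$ be the space of continuous paths $[0,1]\to G$ from $e$ to $C$. The formula $\gamma_y(t)=c_t(y)(t)^{-1}$ defines a continuous map $P\to X$. From $c_t(y\eta)=\eta^{-1}c_t(y)R_t\eta$ we get $\gamma_{y\eta}=\eta(0)^{-1}\gamma_y\eta$. So on $y_0\cdot\Omega G$, where $\Omega G\subset LG$ is the based loop group, this map is a weak equivalence onto a fibre of $X\to C$. The kernel of $\pi_2(\Omega G)\to\pi_2(X)$ is thus the image of $\pi_3(C)\to\pi_3(G)\cong\pi_2(\Omega G)$. This image is zero, since $C$ is a quotient of $G$ by a subgroup of maximal rank and so $H_3(C,\R)=0$.

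It follows that $\pi_2(LG)=\pi_2(\Omega G)$ injects into $\pi_2(P)$. The connecting map $\pi_3(G)\to\pi_2(LG)$ therefore vanishes, and the level is zero by Lemma~\ref{lem:level}.
\end{proof}

\section{A strict model from the gauge group of $QG$}\label{sec:gauge}

By the previous section, a model with rotational symmetry calls for both a covering group of the circle and a source fibre other than $\wh{LG}$. Here we construct one, adapting \cite[Sections 3 and 5]{NSW}.

Let $\cD$ be the group of diffeomorphisms $\varphi$ of $\R$ with $\varphi(t+1)=\varphi(t)+1$. It is the universal cover of $\Diff^+(S^1)$, and its deck group is generated by $z(t)=t+1$. It acts on $QG$ and on $LG$ by $\varphi\gamma=\gamma\circ\varphi^{-1}$. The Kac--Moody cocycle is invariant, so the action of $\Diff^+(S^1)$ on $LG$ lifts to a smooth action on $\wh{LG}$ by automorphisms fixing $U(1)$ \cite[Theorem V.9]{MN}.

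\begin{definition}
Let $E\to G\times S^1$ be the principal $G$-bundle obtained from $G\times\R\times G$ by identifying $(x,t,y)$ with $(x,t+1,xy)$. Let $H$ be the group of automorphisms of $E$ covering a map $(x,t)\mapsto(gx,t)$ with $g\in G$, and let $N$ be the gauge group of $E$.
\end{definition}

The bundle $E$ is the caloron transform of $QG$ (cf.\ \cite{MV}). The automorphisms of $E$ covering $\Diff(G\times S^1)_0$ form a Lie group extension of that group by $N$ \cite[Theorem 2.14]{Wockel}. Pulling back to $G$ gives an extension of Lie groups $N\to H\to G$.

Explicitly, $h\in H$ is a map $(x,t,y)\mapsto(gx,t,\psi(x,t)y)$ with $\psi(x,t+1)=gx\,\psi(x,t)\,x^{-1}$. So $H$ acts smoothly on $QG$ by $h\gamma=\psi(\Theta(\gamma),\cdot)\,\gamma$. This action commutes with $LG$ and satisfies $\Theta(h\gamma)=g\Theta(\gamma)$. Writing $n\gamma=\gamma\,\nu(\gamma)$ for $n\in N$ identifies $N$ with the gauge group of $QG$,
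\[
 N\cong\{\nu\in C^\infty(QG,LG)\mid\nu(\gamma\eta)=\eta^{-1}\nu(\gamma)\eta\}.
\]
The inverse is $\psi(\Theta(\gamma),\cdot)=\gamma\,\nu(\gamma)\,\gamma^{-1}$, and both directions are smooth. We define $\ev\colon H\to QG$ by $\ev(h)=h1$, where $1$ is the constant path at $e$.

\begin{theorem}\label{thm:gauge}
There is a central extension $\tau\colon K\to N$ by $U(1)$ such that $K\to H$ is a strict model for the string group of $G$, with the following properties.
\begin{enumerate}
\item The group $\cD$ acts smoothly on $K\to H$ by automorphisms of crossed modules, trivially on $U(1)$ and on $G$.
\item The map $\ev\colon H\to QG$ is $\cD$-equivariant. It restricts to a surjective homomorphism $N\to LG$, and $K\cong\ev^*\wh{LG}$ as topological $U(1)$-bundles.
\item The deck transformation $z$ acts by conjugation with a $\cD$-invariant element of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
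Put $\wt K=\{\kappa\in C^\infty(QG,\wh{LG})\mid\kappa(\gamma\eta)=\wh\eta^{-1}\kappa(\gamma)\wh\eta\}$, the group of sections of $QG\times_{LG}\wh{LG}\to G$. The groups $LG$ and $\wh{LG}$ are locally exponential \cite[Chapter IV]{Neeb06}. Hence $\wt K$ is a Lie group, and $\wt K\to N$ has smooth local sections near the identity and central kernel $C^\infty(G,U(1))$ \cite[Proposition 2.7 and Remark 2.8]{NSW}. The obstruction to lifting an element of $N$ is a $U(1)$-bundle on $G$. So $\wt K\to N$ is onto.

Each element of $C^\infty(G,U(1))$ has the form $e^{i\theta}$. Using the Haar measure of mass one, define characters
\[
 I_s(e^{i\theta})=\exp\Big(i(1-s)\int_G\theta+is\,\theta(e)\Big),\qquad 0\leq s\leq1 .
\]
Let $K=\wt K/\ker I_0$. This is the $U(1)$-bundle over $N$ associated to $\wt K$ by $I_0$, and it is a central extension of Lie groups.

Let $H$ act on $\wt K$ by $\kappa^h(\gamma)=\kappa(h\gamma)$. This action is smooth and covers $n\mapsto h^{-1}nh$. If $\kappa'$ lies over $\nu'\in N$, then
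\[
 \kappa^{\nu'}(\gamma)=\kappa(\gamma\,\nu'(\gamma))=\kappa'(\gamma)^{-1}\kappa(\gamma)\kappa'(\gamma),
\]
which is the Peiffer identity. On $C^\infty(G,U(1))$ the action is by translation, so it preserves $I_0$. Thus it descends to $K$, and $K\to H$ is a crossed module over $G$.

For $\varphi\in\cD$ set
\[
 \varphi.h=\varphi\circ h\circ\varphi^{-1},\qquad(\varphi.\kappa)(\gamma)=\varphi\big(\kappa(\varphi^{-1}\gamma)\big).
\]
The first formula replaces $\psi(x,t)$ by $\psi(x,\varphi^{-1}(t))$. These are smooth actions by automorphisms and commute with $\wt K\to H$. Both $\varphi.(\kappa^h)$ and $(\varphi.\kappa)^{\varphi.h}$ send $\gamma$ to $\varphi(\kappa(h\varphi^{-1}\gamma))$. Since $\cD$ preserves $\Theta$, it acts trivially on $G$ and on $C^\infty(G,U(1))$. This proves a).

The path $1$ is fixed by $\cD$, so $\ev$ is equivariant. On $N$ it is the homomorphism $\nu\mapsto\nu(1)$. This is onto because $LG$ is generated by exponentials and each element of $L\fg$ extends to a section of $QG\times_{LG}L\fg$. The bundle associated to $\wt K$ by $I_1$ is $\ev^*\wh{LG}$. Since $N$ is metrisable, the homotopy $I_s$ shows that this bundle is isomorphic to $K$. This proves b). As $\ev$ is a map over $G$, Lemma~\ref{lem:level} now shows that $K\to H$ has the same level as $S(QG)$. Hence it is a model.

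Finally, $z\gamma=\Theta(\gamma)^{-1}\gamma$, so $z$ acts on $QG$ as the $\cD$-invariant element $n_z\in N$ with $\psi(x,t)=x^{-1}$. Choose a lift $\wh z\in K$ of $n_z$. Since $z$ acts trivially on $\wh{LG}$, we have $z.h=n_zhn_z^{-1}$ and $z.\kappa=\kappa^{n_z^{-1}}=\wh z\kappa\wh z^{-1}$. The map $\varphi\mapsto(\varphi.\wh z)\wh z^{-1}$ is a smooth character of $\cD$. It is trivial, as $\cD$ is connected with perfect Lie algebra. This proves c).
\end{proof}

\begin{remark}
By b) this model is of loop type. Theorem~\ref{thm:circle} therefore shows that the action of $\R\subset\cD$ does not factor through any $\R/n\Z$. Part c) is what remains of periodicity: the full turn is an inner automorphism.
\end{remark}

\section{Strict models from gauge groups need dimension $\dim G+1$}\label{sec:dim}

In this section we extend the obstruction of \cite{MRW} to gauge groups and find its exact range. A \emph{gauge algebra} over a closed manifold $M$ is the Fr\'echet--Lie algebra $\Gamma(\fA)$ of sections of a bundle $\fA\to M$ of compact semisimple Lie algebras. For a crossed module over $G$ we write $\fh$ and $\fn$ for the Lie algebras of $H$ and $N$.

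\begin{theorem}\label{thm:dim}
There is a strict model for the string group of $G$ in which $\fn$ is isomorphic to a gauge algebra over a closed $d$-manifold if and only if $d\geq\dim G+1$. For $d\leq\dim G$, every crossed module over $G$ with such an $\fn$ has level zero.
\end{theorem}

The proof occupies the rest of the section. The pairs consisting of a point of $M$ and a simple ideal in the fibre over it form a finite cover of $M$. Passing to this cover does not change $\Gamma(\fA)$ or $d$, so we may assume that the fibres are simple.

Let $\langle\cdot,\cdot\rangle$ be the fibrewise Killing form. Fix a connection $\nabla$ on $\fA$ that is compatible with the bracket. Its curvature is $\ad F$ for some $F\in\Omega^2(M,\fA)$ with $d^\nabla F=0$. Put
\[
 \Pi=\tfrac12\langle F\wedge F\rangle\in\Omega^4(M),\qquad\overline\Omega{}^1(M)=\Omega^1(M)/dC^\infty(M).
\]
We will use the following result of Janssens--Wockel \cite[Proposition 1.1]{JW}.

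\begin{itemize}
\item[(JW)] The map that sends a continuous linear functional $c$ on $\overline\Omega{}^1(M)$ to the class of the cocycle $(\xi,\eta)\mapsto c(\langle\xi,\nabla\eta\rangle)$ is a bijection onto the continuous cohomology $H^2(\Gamma(\fA),\R)$.
\end{itemize}

The next lemma is well known; compare the proof of \cite[Proposition 1.4]{MRW}.

\begin{lemma}\label{lem:der}
Each derivation of $\Gamma(\fA)$ is of the form $\nabla_v+\ad\xi$ for a unique vector field $v\in\cV(M)$ and a unique $\xi\in\Gamma(\fA)$.
\end{lemma}

\begin{proof}
Let $D$ be a derivation and $f\in C^\infty(M)$. The operator $A=[D,f]$ satisfies $A[\xi,\eta]=[\xi,A\eta]$. Hence $A(f'[\xi,\eta])=[f'\xi,A\eta]=f'A[\xi,\eta]$ for all $f'\in C^\infty(M)$. As $\Gamma(\fA)$ is perfect, $A$ is a bundle map. On each fibre it commutes with the adjoint action, so it is a scalar. Thus $[D,f]=v(f)$, where $v$ is a derivation of $C^\infty(M)$. Now $D-\nabla_v$ is a fibrewise derivation and so is inner. Uniqueness holds because the fibres have no centre.
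\end{proof}

Let $\fd$ be the Lie algebra of these derivations, and identify $\xi$ with $\ad\xi\in\fd$. Then $\fd$ acts on $\overline\Omega{}^1(M)$ through the Lie derivatives $\cL_v$. For $D_i=\nabla_{v_i}+\xi_i$ define the alternating cochain
\[
 b(D_1,D_2)=\langle\xi_1,\nabla\xi_2\rangle+\langle i_{v_1}F,\xi_2\rangle-\langle i_{v_2}F,\xi_1\rangle\in\overline\Omega{}^1(M).
\]
The following computation is a form of the Pontryagin obstruction for Courant algebroids, for which see Bressler \cite{Bressler}. The cohomology class involved is the subject of \cite[Problem 4.7]{Neeb09}.

\begin{lemma}\label{lem:db}
In $\overline\Omega{}^1(M)$ we have
\[
 \sum_{\mathrm{cyc}}\big(\cL_{v_1}b(D_2,D_3)-b([D_1,D_2],D_3)\big)=\Pi(v_1,v_2,v_3,\cdot).
\]
\end{lemma}

\begin{proof}
Both sides are alternating and trilinear, so there are four cases. On $\fA$-valued forms put $L_v=i_vd^\nabla+d^\nabla i_v$. Then $\cL_v\langle\cdot,\cdot\rangle=\langle L_v\cdot,\cdot\rangle+\langle\cdot,L_v\cdot\rangle$. Recall also that $[\nabla_v,\nabla_w]=\nabla_{[v,w]}+F(v,w)$ and $[\nabla_v,\xi]=\nabla_v\xi$ in $\fd$.

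On $(\xi,\eta,\zeta)$ the left side is $-d\langle[\xi,\eta],\zeta\rangle$, which is exact.

On $(\nabla_v,\xi,\eta)$ it is
\[
 \cL_v\langle\xi,\nabla\eta\rangle-\langle\nabla_v\xi,\nabla\eta\rangle-\langle\xi,\nabla\nabla_v\eta\rangle+\langle i_vF,[\xi,\eta]\rangle .
\]
Since $L_v\nabla\eta=\nabla\nabla_v\eta+[i_vF,\eta]$, this equals $\langle\xi,[i_vF,\eta]\rangle+\langle i_vF,[\xi,\eta]\rangle=0$.

On $(\nabla_v,\nabla_w,\xi)$ the terms containing $\nabla_v\xi$ or $\nabla_w\xi$ cancel, which leaves
\[
 \langle L_vi_wF-L_wi_vF-i_{[v,w]}F,\ \xi\rangle-\langle F(v,w),\nabla\xi\rangle .
\]
The Bianchi identity gives $L_vi_wF=i_{[v,w]}F+i_wd^\nabla i_vF$, while $L_wi_vF=i_wd^\nabla i_vF+\nabla(F(v,w))$. So we obtain the exact form $-d\langle F(v,w),\xi\rangle$.

On $(\nabla_u,\nabla_v,\nabla_w)$ the left side is $\sum_{\mathrm{cyc}}\langle F(u,v),i_wF\rangle=\Pi(u,v,w,\cdot)$.
\end{proof}

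Let $S\cong SU(2)$ be the subgroup of $G$ belonging to a long root. Its inclusion generates $\pi_3(G)$. Given a smooth action of $G$ on $M$, let $a\colon S\times M\to M$ be its restriction. Integration over $S$ gives a closed form
\[
 \alpha=\int_Sa^*\Pi\in\Omega^1(M).
\]

\begin{proposition}\label{prop:formula}
A crossed module over $G$ with $\fn\cong\Gamma(\fA)$ determines a smooth action of $G$ on $M$ and a continuous linear functional $c$ on $\overline\Omega{}^1(M)$. Its level is a non-zero constant multiple of $c(\alpha)$.
\end{proposition}

\begin{proof}
The adjoint action gives a homomorphism $\fh\to\fd$. It is continuous, because it is the inclusion on the closed ideal $\fn$ of finite codimension. Taking vector field parts yields a homomorphism $\fg\to\cV(M)$, $x\mapsto v_x$. Since $M$ is compact and $G$ is 1-connected, this integrates to an action of $G$ \cite{Palais}.

By (JW) we can write the Lie algebra of $K$ as $\fn\oplus_\omega\R$, where $\omega=c\circ b|_{\fn\times\fn}$ for a unique $c$. We claim that $c$ is $G$-invariant. Let $X\in\fh$ have image $D=\nabla_v+\xi_0$ in $\fd$. The group $H$ acts on $U(1)$ through the connected group $G$, and hence trivially. So $D$ lifts to a continuous derivation of $\fn\oplus_\omega\R$ that kills $\R$. This says that $\omega(D\xi,\eta)+\omega(\xi,D\eta)$ is a coboundary. On the other hand, Lemma~\ref{lem:db} gives
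\[
 c\big(\cL_v\langle\xi,\nabla\eta\rangle\big)=\omega(D\xi,\eta)+\omega(\xi,D\eta)+c\big(b([\xi,\eta],D)\big),
\]
and the last term is a coboundary too. By the injectivity in (JW) we get $c\circ\cL_v=0$, which proves the claim.

Let $B$ be the left invariant 2-form on $H$ defined by $c\circ b$. By the claim and Lemma~\ref{lem:db} we have $dB=p^*\chi$, where $\chi$ is the left invariant 3-form on $G$ with
\[
 \chi(x_1,x_2,x_3)=c\big(\Pi(v_{x_1},v_{x_2},v_{x_3},\cdot)\big).
\]
Up to sign, the restriction of $B$ to $N$ is the curvature of a left invariant connection on $K\to N$.

Choose a smooth map $D^3\to S$ of degree one that equals $e$ near the boundary. The pullback of $H\to G$ along it is topologically trivial, and hence smoothly trivial \cite{MW}. So the map has a smooth lift $\beta\in\cB$. If $k$ is the level, then Lemma~\ref{lem:level} and Stokes' theorem give
\[
 \pm2\pi k=\int_{S^2}\beta^*B=\int_{D^3}\beta^*p^*\chi=\int_S\chi .
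\]
Let $x_1,x_2,x_3$ be a basis of the Lie algebra of $S$, and put $\alpha_0=\Pi(v_{x_1},v_{x_2},v_{x_3},\cdot)$. The last integral is a non-zero multiple of $c(\alpha_0)$. As $x_1\wedge x_2\wedge x_3$ is $S$-invariant, $\alpha$ is a non-zero multiple of the average of $\alpha_0$ over $S$. Averaging does not change the value of the invariant functional $c$.
\end{proof}

\begin{lemma}\label{lem:exact}
If $\dim M\leq\dim G$, then $\alpha$ is exact for every smooth action of $G$ on $M$.
\end{lemma}

\begin{proof}
We may assume that $M$ is connected. If some stabiliser is finite, then its orbit is open and closed. In that case $\pi_1(M)$ is finite and we are done. So suppose that every stabiliser has positive dimension.

We use the principal orbit theorem \cite[Chapter IV]{Bredon}: in a connected manifold with a smooth action of a compact connected Lie group, the union $M_0$ of the principal orbits is open, dense and connected. If $L$ is a principal stabiliser and $M_0^L$ its fixed set in $M_0$, then the action map $G\times M_0^L\to M_0$ is a principal bundle for the normaliser of $L$. In our case $L$ contains a circle $T$.

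The normaliser has finitely many components, so each loop in $M_0$ has an iterate that lifts to a loop in $G\times M_0^L$. Since $G$ is 1-connected, this iterate is freely homotopic to a smooth loop $\ell$ fixed by $T$. Now $\int_\ell\alpha$ is the integral of $\Pi$ over the map $S\times S^1\to M$, $(g,t)\mapsto g\ell(t)$, which factors through $G/T\times S^1$.

In the fibration $G\to G/T\to BT$, the generator of $H^3(G,\R)$ transgresses to the restriction of a definite invariant quadratic form to the Lie algebra of $T$. This restriction is not zero. Hence $H^3(G/T,\R)\to H^3(G,\R)$ vanishes, and $S$ is null-homologous in $G/T$ over $\R$. Therefore $\int_\ell\alpha=0$, and $\alpha=df$ on $M_0$ for some function $f$.

Each orbit has finite fundamental group. So it has an invariant tubular neighbourhood $U$ on which $\alpha=df_U$. By the principal orbit theorem for $U$, the set $U\cap M_0$ is connected. We can thus choose $f_U$ to agree with $f$ there. Since $M_0$ is dense, the functions $f_U$ agree on overlaps and define a primitive of $\alpha$ on $M$.
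\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
For $d\leq\dim G$ the level vanishes by Proposition~\ref{prop:formula} and Lemma~\ref{lem:exact}. For $d=\dim G+1$ take the model $K\to H$ of Theorem~\ref{thm:gauge}.

For larger $d$, choose a closed manifold $M'$ of dimension $d-\dim G-1$ and a point $m\in M'$. Let $H'$ be the group of automorphisms of $E\times M'\to G\times S^1\times M'$ that cover left translations of $G$, and let $N'$ be the gauge group. Restriction to $m$ is a homomorphism $H'\to H$ over $G$, which we write as $h\mapsto h_m$. Put $K'=N'\times_NK$, with the action $(n,\kappa)^h=(h^{-1}nh,\kappa^{h_m})$. Then $K'\to H'$ is a crossed module over $G$. By Lemma~\ref{lem:level} it has the same level as $K\to H$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:formula} holds in every dimension. It shows that the level also vanishes whenever $\Pi$ is exact or $H^1(M,\R)=0$. For trivial $\fA$ this recovers the vanishing of the gerbe in \cite[Proposition 2.4 and Remark 2.5]{MRW}.
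\end{remark}

\section{Comments on the role of the circle}

The translation $T_1\gamma=\Theta(\gamma)^{-1}\gamma$ is trivial on the quotient $G\backslash QG\cong\Omega^1(S^1,\fg)$. So the circle does act on the groupoid of connections and gauge transformations, which is the setting of Freed--Hopkins--Teleman \cite{FHT}. That groupoid presents $G$ modulo conjugation. The results of Section~\ref{sec:rotation} concern groupoids that present $G$ itself, as a string group model must.

Two hypotheses in that section should be kept in mind. Theorem~\ref{thm:circle} assumes that the objects fibre over $G$. This is automatic for strict models and for the groupoids $S(P)$, but it is not part of the definition of a coherent model. Theorem~\ref{thm:flow} assumes that the flow preserves the fibres, as translation on $QG$ does. We have not determined whether either hypothesis can be dropped.

\end{document}
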